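\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ct}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Rhombus tilings with a fixed rhombus on the axis]
{A short proof of the formula for the number of rhombus tilings
of a symmetric hexagon with a fixed rhombus on the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fulmek and Krattenthaler counted the rhombus tilings of a hexagon with
sides $N,M,N,N,M,N$ in which a prescribed rhombus on the symmetry axis
occurs. We derive their formula from the Christoffel--Darboux identity,
for even and odd $M$ at once and without evaluating a determinant.
Their arcsine law follows as the limit of a Riemann sum.
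\end{abstract}

\maketitle

\section{Introduction}

Take a hexagon with integer sides $a,b,c,a,b,c$ and all angles equal to
$120^\circ$, and tile it by rhombi, each of which is the union of two
unit equilateral triangles (Figure~\ref{fig:paths} shows an example).
Such tilings encode plane partitions in a box \cite{DT}, so MacMahon's
theorem \cite[Secs.~429 and 494]{MacMahon} may be read as follows.

\smallskip
{\it The hexagon with sides $a,b,c,a,b,c$ has exactly
\begin{equation}\label{eq:MacMahon}
B(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\end{equation}
rhombus tilings.}
\smallskip

How many of these tilings use a given rhombus? Cohn, Larsen and Propp
\cite{CLP} described the distribution of the rhombi in a large hexagon.
Exact formulas for the central rhombus of a hexagon with sides
$N,M,N,N,M,N$ are due to Ciucu and Krattenthaler \cite{CK} and to
Helfgott and Gessel \cite{HG}. Fulmek and Krattenthaler \cite{FK1} then
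treated every rhombus on the symmetry axis that crosses the two sides of
length $M$. It is their result that we reprove here.

We draw this axis horizontally. The rhombi whose long diagonal lies on
it are numbered $1,2,\dots$ from the left. Write
$(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$, and put
\begin{equation}\label{eq:p}
p(N,m,l)=
\frac{m\binom{m+N}{m}\binom{m+N-1}{m}}{\binom{2m+2N-1}{2m}}
\sum_{e=0}^{l-1}(-1)^{e}\binom{N}{e}
\frac{(N-2e)\,(\frac12)_e}{(m+e)(m+N-e)\,(\frac12-N)_e}.
\end{equation}
(If $m=0$, the factor $m/(m+e)$ is to be read as $1$ for $e=0$.)

\begin{thm}[{\cite[Theorem~1]{FK1}}]\label{thm:even}
For integers $m\ge0$ and $1\le l\le N$, the $l$-th rhombus on the axis
of the hexagon with sides $N,2m,N,N,2m,N$ occurs in exactly
\[
p(N,m,l)\,B(N,N,2m)
\]
of its tilings.
\end{thm}

\begin{thm}[{\cite[Theorem~2]{FK1}}]\label{thm:odd}
For integers $m\ge1$ and $1\le l\le N$, the $l$-th rhombus on the axis
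of the hexagon with sides $N+1,2m-1,N+1,N+1,2m-1,N+1$ occurs in exactly
\[
p(N,m,l)\,B(N+1,N+1,2m-1)
\]
of its tilings.
\end{thm}

Thus $p(N,m,l)$ is the proportion of tilings that use the $l$-th
rhombus, in both hexagons. For large hexagons it obeys an arcsine law.

\begin{thm}[{\cite[Theorem~3]{FK1}}]\label{thm:arcsine}
Let $a\ge0$ and $0<b<1$. If $N\to\infty$ with $m/N\to a$ and
$l/N\to b$, then
\[
p(N,m,l)\longrightarrow
\frac2\pi\arcsin\left(\frac{\sqrt{b(1-b)}}{\sqrt{(a+b)(a-b+1)}}\right).
\]
\end{thm}

The proof in \cite{FK1} cuts the hexagon in two by Ciucu's factorization
theorem \cite{Ciucu} and obtains a determinant for each half. One of
these is hard. Its evaluation takes two symmetries, the identification
of two families of linear factors, a block decomposition at special
values of $m$, and Lagrange interpolation. Theorem~\ref{thm:arcsine} is
then reached through hypergeometric transformations of Whipple and
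Bailey. Later work provides formulas for an arbitrary rhombus in an
arbitrary hexagon, as triple sums (Fischer \cite{Fischer}, Johansson
\cite{Johansson}) or as double contour integrals (Petrov \cite{Petrov}).
Sch\"onfelder \cite{Schoenfelder} has recently extracted Krattenthaler's
$1/3$-phenomenon from Fischer's sum by computer algebra. We use none of
these results.

Our proof works with the $M$ lattice paths that run from the left side
of the hexagon to the right side. Fixing a rhombus forbids one point to
these paths, which changes their matrix by a matrix of rank one. So we
only have to solve a linear system. By symmetry, this system is an
orthogonal projection onto the polynomials of degree less than $m$, and
it is the \emph{same} projection for both hexagons. The
Christoffel--Darboux identity then shows that moving the rhombus by one
place changes the proportion by one term of \eqref{eq:p}.

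Several of these ideas have a history. Expressing the probabilities for
nonintersecting paths through the inverse of their matrix is the method
of Eynard and Mehta \cite{EM}. The closest earlier work that we know is
that of Duits and Kuijlaars \cite[Sec.~4]{DK}. They write this inverse,
for the same paths, as a Christoffel--Darboux kernel of Jacobi
polynomials with a negative parameter, orthogonal on a complex contour.
Our restriction to symmetric Laurent polynomials is Szeg\H o's passage
from the circle to an interval \cite[Sec.~11.5]{Szego}, and it plays the
part that the factorization theorem plays in \cite{FK1}. Hankel
determinants and orthogonal polynomials of another kind were applied to
rhombi at or near the centre in \cite{HG,FK2}. What we add is the
observation that, on the axis, everything reduces to moments of Jacobi
polynomials which are simple products and cancel almost completely in
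pairs.

The three theorems are proved in Section~\ref{sec:proofs}, except for
the computation of these moments, which occupies the few lines of
Section~\ref{sec:lemma}. Apart from \eqref{eq:MacMahon}, which only turns
proportions into numbers, we quote the Lindstr\"om--Gessel--Viennot
lemma, the Christoffel--Darboux identity, the beta integral, the
Chu--Vandermonde sum and, for Theorem~\ref{thm:arcsine}, Stirling's
formula. Section~\ref{sec:open} contains a remark on several fixed rhombi
and two questions.

\section{The proofs}\label{sec:proofs}

We first bring \eqref{eq:p} into a more convenient form. Let
\[
\gamma_n=\frac1{4^n}\binom{2n}{n}=\frac{(\frac12)_n}{n!}.
\]
The factor in front of the sum in \eqref{eq:p} equals
$m\binom{m+N}{m}^2\big/\binom{2m+2N}{2m}=m\gamma_m\gamma_N/\gamma_{m+N}$.
Since $(\half-N)_e=(-1)^e(\half)_N/(\half)_{N-e}$, we also have
$(-1)^e\binom Ne(\half)_e/(\half-N)_e=\gamma_e\gamma_{N-e}/\gamma_N$.
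Hence
\begin{equation}\label{eq:p2}
p(N,m,l)=\frac{m\gamma_m}{\gamma_{m+N}}
\sum_{e=0}^{l-1}\gamma_e\gamma_{N-e}\,\frac{N-2e}{(m+e)(m+N-e)}.
\end{equation}

\medskip
{\sc Proof of Theorems~\ref{thm:even} and \ref{thm:odd}}.
Let $p$ be the proportion of tilings that use the $l$-th rhombus. By
\eqref{eq:MacMahon}, we must show that $p$ equals \eqref{eq:p2}. For
$m=0$ both are $1$, because the hexagon is then a large rhombus whose
only tiling uses every rhombus on the axis. So let $m\ge1$. We put
$\ep=1$ in the case of Theorem~\ref{thm:even} and $\ep=0$ in the case of
Theorem~\ref{thm:odd}, and
\begin{equation}\label{eq:parameters}
M=2m-1+\ep,\qquad w=2(N+1-\ep),\qquad k=2l-\ep .
\end{equation}

\smallskip
{\it Step~1. From tilings to lattice paths.}
Choose coordinates in which the vertical lines of the triangular grid
are $x=0,1,\dots,w$, the axis is $y=0$, and a vertical unit edge has
height $2$. The $l$-th rhombus then has its centre at $(k,0)$.

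In each rhombus of a tiling that has vertical sides, join the midpoints
of these sides (see Figure~\ref{fig:paths}). This is the standard
bijection between tilings and families of $M$ vertex-disjoint paths with
steps $(1,1)$ and $(1,-1)$ which run from $(0,y)$ to $(w,y)$, for $y$ in
\[
Y=\{1-M,\,3-M,\,\dots,\,M-1\}.
\]
(Paths with these endpoints stay inside the hexagon automatically.) A
vertical edge is either crossed by a path or is the short diagonal of a
rhombus of the tiling. Therefore {\it the tiling uses the $l$-th rhombus
if and only if no path visits $(k,0)$.}

\begin{figure}
\centering
\begin{tikzpicture}[x=.78cm,y=.45cm]
\fill[black!20] (2,0)--(3,1)--(4,0)--(3,-1)--cycle;
\foreach \i/\j in {1/-2,2/3,2/-3,3/4,3/0,3/-4,4/1,4/-3,5/0}
  {\draw (\i-1,\j)--(\i,\j+1)--(\i+1,\j)--(\i,\j-1)--cycle;}
\foreach \i/\j/\k in {0/1/2,1/2/1,2/1/2,3/2/3,4/3/2,5/2/1,%
0/-1/0,1/0/-1,2/-1/-2,3/-2/-1,4/-1/-2,5/-2/-1}
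  {\draw (\i,\j-1)--(\i,\j+1)--(\i+1,\k+1)--(\i+1,\k-1)--cycle;
   \draw[line width=1.8pt] (\i,\j)--(\i+1,\k);}
\draw[dashed] (-.8,0)--(6.8,0);
\fill (3,0) circle (2pt);
\end{tikzpicture}
\caption{A tiling and its paths for $N=3$, $M=2$. The shaded rhombus
has number $l=2$, and the paths avoid its centre $(3,0)$.}
\label{fig:paths}
\end{figure}

\smallskip
{\it Step~2. From lattice paths to a linear system.}
Give each step the weight $\half$. All families then have the same
weight, so proportions are not affected. Let $t=(z+z^{-1})/2$, and let
$\ct{f}$ denote the constant term of a Laurent polynomial $f$ in $z$.
For $y,y'\in Y$, the paths from $(0,y)$ to $(w,y')$, from $(0,y)$ to
$(k,0)$, and from $(k,0)$ to $(w,y')$ have the respective total weights
\[
A_{y,y'}=\langle z^{y-y'}t^w\rangle,\qquad
u_y=\langle z^{y}t^k\rangle,\qquad
v_{y'}=\langle z^{-y'}t^{w-k}\rangle.
\]
Those paths from $(0,y)$ to $(w,y')$ which avoid $(k,0)$ thus have total
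weight $A_{y,y'}-u_yv_{y'}$.

The Lindstr\"om--Gessel--Viennot lemma \cite{Lindstrom,GV} concerns an
acyclic directed graph in which vertex-disjoint paths can pair the given
starting points with the given end points in only one way. It states
that the total weight of the vertex-disjoint families is the determinant
of the matrix of total weights of single paths. Our paths cannot change
their vertical order without sharing a vertex, so the lemma applies,
both before and after deleting the vertex $(k,0)$. It gives $\det A>0$
and
\[
p=\frac{\det(A-uv^{\mathsf T})}{\det A}=1-v^{\mathsf T}A^{-1}u .
\]

Let $\mathcal V$ be the span of the powers $z^y$, $y\in Y$. We identify
a vector $c$ with $f=\sum_{y\in Y}c_yz^{-y}\in\mathcal V$, so that
$(Ac)_y=\ct{z^yt^wf}$ and $v^{\mathsf T}c=\ct{t^{w-k}f}$. Taking
$c=A^{-1}u$, we find that {\it there is exactly one $f\in\mathcal V$
with
\begin{equation}\label{eq:system}
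\ct{t^wfg}=\ct{t^kg}\quad\text{for all }g\in\mathcal V,
\end{equation}
and for this $f$ we have $1-p=\ct{t^{w-k}f}$.}

\smallskip
{\it Step~3. From the linear system to orthogonal polynomials.}
The substitution $z\mapsto z^{-1}$ preserves $t$, $\mathcal V$ and
constant terms. By uniqueness it fixes $f$. The elements of $\mathcal V$
that it fixes are exactly the $t^\ep G(s)$, where $s=t^2$ and $G$ is a
polynomial of degree less than $m$. Write $f=t^\ep F(s)$ and take
$g=t^\ep G(s)$ in \eqref{eq:system}. By \eqref{eq:parameters}, we obtain
\begin{equation}\label{eq:projection}
\ct{s^{N+1}FG}=\ct{s^lG}\quad\text{whenever }\deg G<m,
\qquad\text{and}\qquad 1-p=\ct{s^{N+1-l}F}.
\end{equation}
The parameter $\ep$ has disappeared, so from here on the two hexagons
need not be distinguished.

Setting $z=e^{\mathrm i\theta}$ shows that $\ct{G(s)}$ is the mean value
of $G(\cos^2\theta)$ over $[0,2\pi]$. Hence $\ct{s^{N+1}FG}$ is an inner
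product on the real polynomials in $s$. What we need to know about it is
contained in the next lemma, proved in Section~\ref{sec:lemma}.

\begin{lem}\label{lem:moments}
This inner product has orthogonal polynomials $P_0,P_1,\dots$, with
$\deg P_n=n$, whose moments are
\begin{equation}\label{eq:moments}
\phi_n(i):=\ct{s^iP_n}=(-1)^n\gamma_i\,\frac{(N+1-i)_n}{(i+1)_n},
\qquad i=0,1,2,\dots
\end{equation}
The leading coefficient $\lambda_n$ of $P_n$ and the squared norm
$h_n=\ct{s^{N+1}P_n^2}$ are
\begin{equation}\label{eq:norms}
\lambda_n=\frac{(N+n+1)_n}{(\frac12)_n},\qquad
h_n=\frac{(N+n+1)\,\gamma_{N+n+1}}{(N+2n+1)\,\gamma_n}.
\end{equation}
\end{lem}

The choice $G=P_n$ in \eqref{eq:projection} gives
$F=\sum_{n=0}^{m-1}\phi_n(l)P_n/h_n$. Consequently
\begin{equation}\label{eq:Q}
1-p=Q(l,N+1-l),\qquad\text{where}\quad
Q(i,j)=\sum_{n=0}^{m-1}\frac{\phi_n(i)\,\phi_n(j)}{h_n}.
\end{equation}

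\smallskip
{\it Step~4. Telescoping.}
Every sequence of orthogonal polynomials satisfies the
Christoffel--Darboux identity \cite[Theorem~3.2.2]{Szego}
\[
(s-s')\sum_{n=0}^{m-1}\frac{P_n(s)P_n(s')}{h_n}
=\kappa\,\bigl(P_m(s)P_{m-1}(s')-P_{m-1}(s)P_m(s')\bigr),
\qquad \kappa=\frac{\lambda_{m-1}}{\lambda_mh_{m-1}}.
\]
In our case, \eqref{eq:norms} and $(m-\half)\gamma_{m-1}=m\gamma_m$ give
\[
\kappa=\frac{(N+m)(m-\frac12)}{(N+2m-1)(N+2m)}\cdot
\frac{(N+2m-1)\,\gamma_{m-1}}{(N+m)\,\gamma_{N+m}}
=\frac{m\gamma_m}{(N+2m)\,\gamma_{m+N}}.
\]
Let $0\le e<N$. Multiply the identity by $s^e(s')^{N-e}$ and apply the
functional $\ct{\,\cdot\,}$ in each of the two variables. The result is
\[
Q(e+1,N-e)-Q(e,N+1-e)
=\kappa\,\bigl(\phi_m(e)\phi_{m-1}(N-e)-\phi_{m-1}(e)\phi_m(N-e)\bigr).
\]
Replacing $i$ by $N-i$ in \eqref{eq:moments} interchanges numerator and
denominator. So nearly all factors on the right cancel, and we are left
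with
\begin{align*}
Q(e,N+1-e)-Q(e+1,N-e)
&=\kappa\,\gamma_e\gamma_{N-e}
\left(\frac{m+N-e}{m+e}-\frac{m+e}{m+N-e}\right)\\
&=\frac{m\gamma_m}{\gamma_{m+N}}\,\gamma_e\gamma_{N-e}\,
\frac{N-2e}{(m+e)(m+N-e)}.
\end{align*}
This is the $e$-th term of \eqref{eq:p2}. Summing over $e=0,\dots,l-1$
gives
\[
p(N,m,l)=Q(0,N+1)-Q(l,N+1-l).
\]
Finally, $\phi_n(N+1)=0$ for $n\ge1$, so that
$Q(0,N+1)=\gamma_0\gamma_{N+1}/h_0=1$. By \eqref{eq:Q} we conclude that
$p(N,m,l)=p$.
\hfill\qed

\bigskip
{\sc Proof of Theorem~\ref{thm:arcsine}}.
Put $l'=N+1-l$. Inserting Lemma~\ref{lem:moments} into \eqref{eq:Q}
yields
\[
1-p(N,m,l)=\sum_{n=0}^{m-1}T_n=\int_0^{m/N}N\,T_{\lfloor\tau N\rfloor}\,d\tau,
\qquad
T_n=\frac{l\gamma_l\;l'\gamma_{l'}}{(l+n)(l'+n)}\cdot
\frac{(N+2n+1)\,\gamma_n}{(N+n+1)\,\gamma_{N+n+1}},
\]
and this holds trivially for $m=0$ as well. Let $\alpha=\sqrt{a(a+1)}$
and $\beta=\sqrt{b(1-b)}$. Stirling's formula gives
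$\gamma_n\sim(\pi n)^{-1/2}$, so for each $\tau>0$ the integrand tends to
\[
\frac{\beta\,(1+2\tau)}{\pi\,(\tau+b)(\tau+1-b)\sqrt{\tau(1+\tau)}}.
\]
Moreover, $\gamma_n\sqrt{n+1}$ lies between two positive constants.
Hence, for large $N$ and $0<\tau\le a+1$, the integrand is at most
$C\tau^{-1/2}$ with $C$ independent of $N$ and $\tau$. We apply dominated
convergence and substitute $\rho=\sqrt{\tau(1+\tau)}$, for which
$(\tau+b)(\tau+1-b)=\rho^2+\beta^2$. This shows that
\[
p(N,m,l)\longrightarrow
1-\frac2\pi\int_0^{\alpha}\frac{\beta\,d\rho}{\rho^2+\beta^2}
=1-\frac2\pi\arctan\frac\alpha\beta
=\frac2\pi\arcsin\frac{\beta}{\sqrt{\alpha^2+\beta^2}}.
\]
Since $\alpha^2+\beta^2=(a+b)(a-b+1)$, this is the asserted limit.
\hfill\qed

\section{Proof of Lemma~\ref{lem:moments}}\label{sec:lemma}

Define
\[
P_n(s)=\sum_{r=0}^n\frac{(-n)_r\,(N+n+1)_r}{r!\,(\frac12)_r}\,(1-s)^r.
\]
(Up to a constant, this is the Jacobi polynomial
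$P_n^{(-1/2,\,N+1/2)}(2s-1)$.) The term $r=n$ shows that $P_n$ has degree
$n$ and the stated leading coefficient. By the beta integral,
\[
\ct{s^i(1-s)^r}
=\frac1{2\pi}\int_0^{2\pi}\cos^{2i}\theta\,\sin^{2r}\theta\,d\theta
=\frac{(\frac12)_i\,(\frac12)_r}{(i+r)!}
=\gamma_i\,\frac{(\frac12)_r}{(i+1)_r}.
\]
The Chu--Vandermonde sum
$\sum_{r=0}^n\frac{(-n)_r(b)_r}{r!\,(c)_r}=\frac{(c-b)_n}{(c)_n}$
(see \cite[(1.7.7)]{Slater}) therefore gives
\[
\ct{s^iP_n}
=\gamma_i\sum_{r=0}^n\frac{(-n)_r\,(N+n+1)_r}{r!\,(i+1)_r}
=\gamma_i\,\frac{(i-N-n)_n}{(i+1)_n},
\]
which is \eqref{eq:moments}. This moment vanishes for $i=N+1,\dots,N+n$.
In other words, $P_n$ is orthogonal to $1,s,\dots,s^{n-1}$. It follows
that
\[
h_n=\lambda_n\,\phi_n(N+n+1)
=\frac{(N+n+1)_n}{(\frac12)_n}\cdot\frac{\gamma_{N+n+1}\,n!}{(N+n+2)_n}
=\frac{(N+n+1)\,\gamma_{N+n+1}}{(N+2n+1)\,\gamma_n},
\]
and the lemma is proved.
\hfill\qed

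\section{Several rhombi, and open problems}\label{sec:open}

In \cite[Sec.~4]{FK1}, Fulmek and Krattenthaler ask what happens when a
whole set $L\subseteq\{1,\dots,N\}$ of rhombi on the axis is fixed. For
$m\ge1$ our argument gives an answer in the form of a determinant. {\it
In both hexagons, the proportion of tilings that use all rhombi of $L$ is
\begin{equation}\label{eq:several}
\det_{i,j\in L}\bigl(\gamma_{j-i}-Q(j,N+1-i)\bigr),
\end{equation}
where $\gamma_n=0$ for $n<0$.}

To see this, let $U$ and $V$ be the matrices whose columns are the
vectors $u$ and $v$ of Step~2 for the rhombi in $L$. The paths between
the centres of these rhombi have the unitriangular weight matrix
$T=(\gamma_{j-i})_{i,j\in L}$. Let $A'$ be the weight matrix of the paths
that cross the hexagon and avoid all these centres. Let $U'$ be that of
the paths from the left side to one of the centres which meet no other
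centre. Cutting a path at the first centre it meets gives
$A=A'+U'V^{\mathsf T}$ and $U=U'T$. The proportion is therefore
\[
\frac{\det A'}{\det A}
=\frac{\det(A-UT^{-1}V^{\mathsf T})}{\det A}
=\det(T-V^{\mathsf T}A^{-1}U),
\]
and Step~3 shows that the $(i,j)$-entry of $V^{\mathsf T}A^{-1}U$ is
$Q(j,N+1-i)$. This proves \eqref{eq:several}, which is an explicit
instance of the Eynard--Mehta formula.

We close with two questions that we have not pursued.

\medskip
\noindent{\it Question 1.} For which sets $L$ does \eqref{eq:several}
reduce to a product or a single sum? Three families of sets are the
subject of Conjectures~1--3 in \cite{FK1}. For $L=\{1,\dots,r\}$ a
product formula is known; see Byun \cite{Byun}, who generalizes it and
credits the first proof to Ciucu and Krattenthaler.

\smallskip
\noindent{\it Question 2.} By Step~4, the numbers of tilings that use two
neighbouring rhombi on the axis differ by a simple product. Is there a
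bijective explanation of this?

\end{document}
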